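\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\tg}{{\rm tg}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{One-Relator Profinite Groups and the Failure of Lyndon's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20E18, 20F05, 20J06, 20E22}

\begin{abstract}
By means of a cohomological description of the retracts of one-relator groups, we show that Lyndon's theorem has no analogue for pro-$\C$-groups as soon as the class $\C$ involves two primes. This covers profinite groups and prosolvable groups. We construct torsion-free pro-$\C$-groups with two generators and one relation whose cohomological dimensions at the various primes are prescribed at will. We also construct a single pro-$\C$-group with two generators and one relation which contains every countably based pro-$\C$-group. The question raised by Serre and Gildenhuys for the class of $p$-groups, where it remains open, thus has a negative answer for every other class.
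\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to show that, in the presence of two primes, having a single defining relation restricts neither the cohomological dimension of a profinite group nor its subgroups. Let $\C$ be a class of finite groups closed under subgroups, quotients and extensions, and let $\pi(\C)$ be the set of primes dividing the orders of its members. A pro-$\C$-group has $d$ generators and $m$ relations if it is the quotient of the free pro-$\C$-group of rank $d$ by the closed normal subgroup generated by $m$ elements. By a theorem of Lyndon \cite{Ly}, a torsion-free discrete group with one relation has cohomological dimension at most $2$. In contrast, we prove the following.

\begin{theorem}\label{main1}
Suppose that $\pi(\C)$ contains at least two primes. For each $q\in\pi(\C)$ let $n_q$ be a positive integer or $\infty$. Then there is a torsion-free pro-$\C$-group $G$ with two generators and one relation such that $\cd_q(G)=n_q$ for all $q\in\pi(\C)$.
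\end{theorem}

If torsion is allowed, one relation is enough to capture all groups at once.

\begin{theorem}\label{main2}
Suppose that $\pi(\C)$ contains at least two primes. Then there is a pro-$\C$-group with two generators and one relation which contains every countably based pro-$\C$-group as a closed subgroup.
\end{theorem}

For instance, the absolute Galois group of $\Q$ lies in a one-relator profinite group. Neither number in Theorem~\ref{main2} can be lowered, since procyclic groups are abelian and free pro-$\C$-groups are torsion-free.

Both results rest on a criterion, valid for every $\C$, which we prove in Section~\ref{retracts}: a finitely generated pro-$\C$-group $H$ is a retract of a one-relator group if and only if $\dim H^2(H,M)\le\dim M$ for every simple $H$-module $M$. The second prime is used to build a group of operators which spreads the classes of degree $2$ over many different simple modules. A pro-$p$-group has only one simple module in characteristic $p$, and our method says nothing in that case.

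The problem of extending Lyndon's results goes back to Serre \cite{Se}, who asked in 1963 whether a one-relator pro-$p$-group has cohomological dimension $2$ when the relator is not a $p$-th power. Labute \cite{La} proved this, by Lie algebra methods, for relators which are not too close to $p$-th powers. Gildenhuys \cite{Gi} found a relator which is not a $p$-th power but generates the same normal subgroup as one. Since then the question has been whether a one-relator group of cohomological dimension greater than $2$ can always be defined by a proper power, and in particular whether it must have torsion. See \cite{GR}, \cite{GIK}, \cite{Ga} for further work and \cite{Mi} for a recent account. The question was put for $p$-groups but makes sense for any $\C$, and Theorem~\ref{main1} answers it for all the other classes.

For profinite groups, the results known to us point in the positive direction. Boggi and Zalesskii \cite{BZ} show that a discrete one-relator group with torsion has the same cohomology with finite coefficients as its profinite completion. Grunewald, Jaikin-Zapirain, Pinto and Zalesskii \cite{GJPZ} obtain $\cd_p=2$ for groups of positive deficiency which have a suitable finitely generated normal subgroup. The nearest predecessor of Theorem~\ref{main2} that we know is the Nottingham group, which contains every countably based pro-$p$-group by Camina \cite{Ca} and is finitely presented for odd $p$ by Ershov \cite{Er}. The counting of profinite relations by simple modules is due to Lubotzky \cite{Lu}, and our estimates for $H^2$ are in the spirit of those of Guralnick, Kantor, Kassabov and Lubotzky \cite{GKKL}.

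\section{Normal Generators}

Subgroups are closed and homomorphisms are continuous. We refer to \cite{RZ} for the standard facts on profinite groups and their cohomology. Unless otherwise stated, a module over a pro-$\C$-group $G$ is a finite $\F_q[G]$-module with $q\in\pi(\C)$, and dimensions are taken over $\F_q$. We set $h^i(G,M)=\dim H^i(G,M)$. Three elementary remarks will be used repeatedly.

\begin{enumerate}[\rm (R1)]
\item An inequality $h^i(G,M)\le c\dim M$ which holds for all simple modules of characteristic $q$ holds for all modules of characteristic $q$, by the long exact sequence.
\item A normal pro-$q$-subgroup acts trivially on a simple module of characteristic $q$.
\item If $K$ is a normal subgroup of order prime to $q$ and $M$ has characteristic $q$, then $H^i(G,M)=H^i(G/K,M^K)$. This vanishes for all $i$ if $M$ is simple and $K$ acts non-trivially.
\end{enumerate}

Let $F$ be the free pro-$\C$-group on $x_1,\ldots,x_d$, let $N$ be a normal subgroup and let $G=F/N$. For a $G$-module $M$, let $\Hom_G(N,M)$ be the space of homomorphisms $N\to M$ which are equivariant for conjugation by $F$. An extension of $F$ by $M$ is a pro-$\C$-group and so splits. Thus $H^2(F,M)=0$ and we have an exact sequence
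\begin{equation}\label{five}
0\to H^1(G,M)\to H^1(F,M)\to \Hom_G(N,M)\xrightarrow{\ \tg\ } H^2(G,M)\to0.
\end{equation}
If $\varphi\in\Hom_G(N,M)$ is surjective, then $\tg(\varphi)$ is, up to sign, the class of the extension $F/\ker\varphi$ of $G$ by $M$.

The next result is essentially Lubotzky's formula \cite{Lu}. We include the proof since we need it for an arbitrary class $\C$.

\begin{proposition}\label{gen}
Let $m\ge1$. Then $N$ is generated by $m$ elements as a normal subgroup of $F$ if and only if $\dim\Hom_G(N,M)\le m\dim M$ for every simple $G$-module $M$.
\end{proposition}

\begin{proof}
The condition is necessary because an equivariant homomorphism is determined by its values on normal generators.

For the converse, let $\mathcal L$ be the set of subgroups which are maximal among the proper subgroups of $N$ normal in $F$. They are open in $N$, and every proper subgroup of $N$ which is normal in $F$ lies in one of them. We must find $r_1,\ldots,r_m\in N$ such that no member of $\mathcal L$ contains them all.

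Choose a maximal family $(L_i)$ in $\mathcal L$ for which $N\to\prod_iN/L_i$ is onto. By maximality, each $L\in\mathcal L$ contains $\bigcap L_i$, so that $N/L$ is a quotient of this product. The image of a factor $N/L_i$ in $N/L$ is either trivial or everything, and the images of distinct factors commute. Hence, if $N/L$ is non-abelian, $L$ is one of the $L_i$.

The abelian factors $N/L_i$ are simple $G$-modules. Let $M$ be one of them and let $D=\End_G(M)$. The number of factors isomorphic to $M$ is
$$
a=\dim_D\Hom_G(N,M)\le m\dim_DM.
$$
We can therefore choose $a$ vectors in $M^m$ which are linearly independent over $D$. Read in the other direction, they are $m$ elements $v_1,\ldots,v_m$ of $M^a$, and no non-zero $G$-homomorphism $M^a\to M$ vanishes on all the $v_j$.

Now choose $r_1,\ldots,r_m\in N$ so that, for each $M$, the component of $r_j$ in $M^a$ is $v_j$, and so that $r_1$ has a non-trivial component in each non-abelian factor. These elements have the required property.
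\end{proof}

\section{Retracts}\label{retracts}

A group $H$ is a retract of $G$ if there is a surjection $G\to H$ which has a homomorphic section. In this case $H$ is also a subgroup of $G$. The proof of the following theorem is a minimality argument of the kind used in the construction of Frattini covers (cf. \cite{FJ}).

\begin{theorem}\label{ret}
Let $H$ be a pro-$\C$-group generated by $d$ elements and let $m\ge1$. Then $H$ is a retract of a pro-$\C$-group with $d$ generators and $m$ relations if and only if $h^2(H,M)\le m\dim M$ for every simple $H$-module $M$.
\end{theorem}

\begin{proof}
If $H$ is a retract of $G=F/N$, then inflation $H^2(H,M)\to H^2(G,M)$ is injective. So the condition is necessary, by \eqref{five} and Proposition~\ref{gen}.

Suppose now that it holds, and write $H=F/R$ with $F$ free of rank $d$. Let $\mathcal N$ be the set of normal subgroups $N$ of $F$ such that $N\subseteq R$ and $F/N\to H$ has a section. We have $R\in\mathcal N$.

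For $y\in x_1R\times\cdots\times x_dR$ let $\theta_y$ be the endomorphism of $F$ sending $x_i$ to $y_i$. A normal subgroup $N\subseteq R$ belongs to $\mathcal N$ if and only if the closed set
$$
Y_N=\{y\in x_1R\times\cdots\times x_dR\mid \theta_y(R)\subseteq N\}
$$
is non-empty. By compactness, the intersection of a chain in $\mathcal N$ lies in $\mathcal N$. Hence $\mathcal N$ has a minimal element $N$. Let $G=F/N$ and let $\sigma:H\to G$ be a section.

Let $M$ be a simple $G$-module, viewed as an $H$-module through $\sigma$. We claim that
\begin{equation}\label{inj}
\sigma^*\circ\tg:\Hom_G(N,M)\longrightarrow H^2(H,M)
\end{equation}
is injective. A non-zero $\varphi$ is surjective, and $N'=\ker\varphi$ is a proper subgroup of $N$ which is normal in $F$. If $\sigma^*\tg(\varphi)=0$, then $\sigma$ lifts to $F/N'$, and so $N'\in\mathcal N$. This contradicts the choice of $N$ and proves the claim.

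By (R1) we get $\dim\Hom_G(N,M)\le m\dim M$, and Proposition~\ref{gen} applies.
\end{proof}

With two generators we can also control the kernel of the retraction.

\begin{theorem}\label{ret2}
Let $H$ be a pro-$\C$-group generated by two elements such that $h^2(H,M)\le\dim M$ for every simple $H$-module $M$. Then there is a pro-$\C$-group $G=K\rtimes H$ with two generators and one relation such that
\begin{enumerate}[\rm (a)]
\item $K=\prod_qK_q$, where $K_q$ is a free pro-$q$-group;
\item $\cd_q(G)\le\max(1,\cd_q(H))$ for all $q\in\pi(\C)$.
\end{enumerate}
In particular, $G$ is torsion-free if $H$ is.
\end{theorem}

\begin{proof}
We repeat the preceding construction with $d=2$, keeping only those $N\in\mathcal N$ for which $R/N$ is pronilpotent. This condition is preserved by intersections, so there is again a minimal $N$. Let $G=F/N$ and $K=R/N$, and identify $H$ with the image of a section. Write $K=K_q\times K_{q'}$ with $K_q$ the Sylow $q$-subgroup.

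Let $M$ be a simple $G$-module of characteristic $q$. If $K_{q'}$ acts non-trivially on $M$, then (R3) and \eqref{five} give
$$
\dim\Hom_G(N,M)=h^1(F,M)=2\dim M-\dim M=\dim M.
$$
Otherwise $K$ acts trivially, by (R2). For $\varphi\ne0$ the group $R/\ker\varphi$ is then a central extension of $K$, and so is pronilpotent. Hence \eqref{inj} is injective as before, and $\dim\Hom_G(N,M)\le\dim M$. By Proposition~\ref{gen}, the group $G$ has one relation.

Let $G_q=G/K_{q'}=K_q\rtimes H$, so that $\cd_q(G)=\cd_q(G_q)$. We consider the restriction maps
$$
\rho^i_M:H^i(G_q,M)\longrightarrow H^i(H,M)
$$
for discrete $q$-primary $G_q$-modules $M$. We claim that $\rho^1_M$ is surjective and that $\rho^2_M$ is injective.

If $M$ is simple it is inflated from $H$, so $\rho^1_M$ is surjective. The map $\rho^2_M$ is injective because $H^2(G_q,M)=H^2(G,M)$, the map $\tg$ is onto, and \eqref{inj} is injective. The four lemma, applied to the long exact sequences, shows that the two assertions together pass from a submodule and the corresponding quotient to the whole module. So they hold for finite $M$, and then for all $M$ by taking direct limits.

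Any $M$ embeds in the module $J$ of continuous maps $G_q\to M$, which is acyclic for both $G_q$ and $H$. For $i\ge3$ this identifies $\rho^i_M$ with $\rho^{i-1}_{J/M}$. Hence $\rho^i_M$ is injective for all $i\ge2$, which gives (b).

Finally, let $M$ be the module of continuous maps $G_q/K_q\to\F_q$. It is acyclic for $H$, so Shapiro's lemma gives $H^2(K_q,\F_q)=H^2(G_q,M)=0$. This proves (a).
\end{proof}

\section{Twisted Wreath Products}\label{wreath}

Let $p\in\pi(\C)$, let $\Gamma=\Gamma_p$ be the free pro-$p$-group on $s,t$, and let $\Lambda$ be the normal subgroup generated by $s$. Let $B$ be a profinite group with an automorphism $\tau$ such that $\tau^p=1$. Let $\Omega=\Z/p^k\Z$ and take a copy $B_x$ of $B$ for each $x\in\Omega$.

We let $\Gamma$ act on $B^\Omega=\prod_xB_x$ as follows. The element $t$ shifts $B_x$ to $B_{x+1}$, while $s$ acts as $\tau$ on $B_0$ and trivially on the other factors. This action factors through the finite $p$-group $(\Z/p\Z)\wr\Omega$. We call it the \emph{standard action}. The same formulas define an action on a free product of the $B_x$.

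An element $\lambda\in\Lambda$ acts on $B_x$ as $\tau^{\varepsilon_x(\lambda)}$, where $\varepsilon_x:\Lambda\to\F_p$ is the homomorphism given by
$$
\varepsilon_x(t^ist^{-i})=\begin{cases}1&\text{if $i\equiv x$ mod $p^k$},\\ 0&\text{otherwise.}\end{cases}
$$
A homomorphism $\Lambda\to\F_p$ is determined by its values on the elements $t^ist^{-i}$, and so may be regarded as a function of $i\in\Z$. In this way $\varepsilon_x$ becomes the characteristic function of the residue class $x$.

\begin{proposition}\label{simple}
Let $q\ne p$, let $W$ be a non-trivial simple $\F_q[\Z/p\Z]$-module and let $V=W^\Omega$, with the standard action. Then $V$ is a non-trivial simple $\Gamma$-module, and for every finite $\F_q[\Gamma]$-module $L$ we have
$$
\dim\Hom_\Gamma(V,L)\le\dim L/|\Omega|.
$$
\end{proposition}

\begin{proof}
The $W_x$ are simple $\Lambda$-modules with distinct kernels, and $t$ permutes them transitively. Hence $V$ is simple. Since the $W_x$ are pairwise non-isomorphic and $\dim\End_\Lambda(W_x)\le\dim W_x$, we have $\sum_x\dim\Hom_\Lambda(W_x,L)\le\dim L$. All the terms of this sum are equal, and $\Hom_\Gamma(V,L)$ embeds in $\Hom_\Lambda(W_0,L)$.
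\end{proof}

\begin{definition}
Let $B\in\C$ and let $\tau$ be an automorphism of $B$ with $\tau^p=1$. The pair $(B,\tau)$ is {\bf admissible} if
\begin{enumerate}[\rm ({A}1)]
\item for $i=1,2$ we have $H^i(B,\F_p)=0$, and $H^i(B,\F_q)^\tau=0$ for all primes $q\ne p$;
\item $h^1(B,M)\le\frac14\dim M$ for every finite $\F_p[B]$-module $M$.
\end{enumerate}
\end{definition}

By (A1), such a group $B$ has no non-trivial $p$-quotient and $B^\ab=(\tau-1)B^\ab$.

Let $(B_n,\tau_n)$, $n\ge1$, be admissible pairs and let $0=k_0<k_1<k_2<\cdots$ be integers. Put
\begin{equation}\label{H}
\Omega_n=\Z/p^{k_n}\Z,\qquad P_n=B_n^{\Omega_n},\qquad P=\prod_{n\ge1}P_n,\qquad H=P\rtimes\Gamma,
\end{equation}
with the standard action on each $P_n$. Let
$$
b_n=\max_{j\le n}|B_j|,\qquad e_n=\sum_{1\le j<n}|\Omega_j|,\qquad c_n=b_n^4+(e_n+3)b_n^2.
$$
These numbers do not depend on $k_n$. We may therefore choose the $k_n$ successively so that
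\begin{equation}\label{growth}
|\Omega_n|\ge2^{n+2}c_n\quad\text{and}\quad|\Omega_n|>2^{b_n+1}.
\end{equation}
We assume this for the rest of the section.

\begin{proposition}\label{h2}
We have $h^2(H,M)\le\dim M$ for every simple $H$-module $M$.
\end{proposition}

\begin{proof}
Let $q$ be the characteristic of $M$ and let $\kappa$ be an algebraic closure of $\F_q$. We replace $M$ by $M\otimes\kappa$ and take dimensions over $\kappa$. By Clifford's theorem, $M$ is a semisimple $P$-module. Since $\Gamma$ is a free pro-$p$-group, the Hochschild--Serre spectral sequence gives
\begin{equation}\label{HS}
h^2(H,M)\le h^1(\Gamma,H^1(P,M))+\dim H^2(P,M)^\Gamma.
\end{equation}
We show that each term on the right is at most $\frac12\dim M$.

Let $\Omega$ be the disjoint union of the $\Omega_n$ and write $P=\prod_{x\in\Omega}B_x$. The elements of $\Omega_n$ are said to have level $n$. The level of a non-empty finite subset of $\Omega$ is the largest level of its elements.

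For a finite subset $\Sigma$ of $\Omega$, let $M_\Sigma$ be the sum of the simple $P$-submodules of $M$ on which exactly the factors $B_x$ with $x\in\Sigma$ act non-trivially. Then $M=\bigoplus M_\Sigma$, and each $M_\Sigma$ is stable under $\Lambda$. A simple submodule of $M_\Sigma$ is a tensor product of non-trivial simple $B_x$-modules, one for each $x\in\Sigma$. By the K\"unneth formula, $H^i(P,M_\Sigma)=0$ for $i<|\Sigma|$. We write $M_x$ and $M_{x,y}$ for $M_{\{x\}}$ and $M_{\{x,y\}}$.

The first term of \eqref{HS} is zero if $q\ne p$. If $q=p$, then (A1) gives $H^1(P,M)=\bigoplus_xH^1(B_x,M_x)$, and this has dimension at most $\frac14\dim M$ by (A2). Here (A2) applies over $\kappa$ because each $M_x$ is defined over a finite field. Since $\Gamma$ has two generators, the first term is at most $\frac12\dim M$.

For the second term, the K\"unneth formula gives $H^2(P,M)=\bigoplus_TD_T$, where $T$ runs over the subsets of $\Omega$ with one or two elements, and
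\begin{align*}
D_{\{x\}}={}&H^2(B_x,M_x)\oplus\bigl(H^2(B_x,\kappa)\otimes M_\emptyset\bigr),\\
D_{\{x,y\}}={}&H^2(B_x\times B_y,M_{x,y})\\
&\oplus\bigl(H^1(B_x,M_x)\otimes H^1(B_y,\kappa)\bigr)\oplus\bigl(H^1(B_x,\kappa)\otimes H^1(B_y,M_y)\bigr)\\
&\oplus\bigl(H^1(B_x,\kappa)\otimes H^1(B_y,\kappa)\otimes M_\emptyset\bigr).
\end{align*}
An element $\gamma\in\Gamma$ carries $D_T$ to $D_{\gamma T}$, and $\Lambda$ preserves each of the displayed summands. We claim that
\begin{equation}\label{level}
\sum_{T\text{ of level }n}\dim D_T^\Lambda\le c_n\dim M.
\end{equation}

Write $b=b_n$. For a finite group $E$ we have the trivial bound $h^i(E,L)\le|E|^i\dim L$. So the summands $H^2(B_x,M_x)$ and $H^2(B_x\times B_y,M_{x,y})$ together contribute at most $b^4\dim M$. If $q=p$, the other summands vanish by (A1).

Suppose that $q\ne p$. We identify $\F_p$ with the group of $p$-th roots of unity in $\kappa$. By (A1), for $i=1,2$ and $y$ of level at most $n$, the $\Lambda$-module $H^i(B_y,\kappa)$ is a sum of at most $b^i$ characters, each of the form $a\varepsilon_y$ with $a\in\F_p$, $a\ne0$. Such a character determines $y$, since the support of $a\varepsilon_y$ is the residue class $y$. We also note that, if $U$ is a direct sum of characters of $\Lambda$, none occurring more than $\mu$ times, then
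$$
\dim(U\otimes L)^\Lambda\le\mu\dim L
$$
for every finite-dimensional $\Lambda$-module $L$.

Apply this with $L=H^1(B_x,M_x)$ and $U=\bigoplus_yH^1(B_y,\kappa)$, where $x$ and $y$ have level at most $n$. We may take $\mu=b$. Summing over $x$, we see that the summands in the second line of $D_{\{x,y\}}$ contribute at most $b^2\dim M$.

The remaining summands add up to $(U_1\oplus U_2\oplus U_3)\otimes M_\emptyset$. Here $U_1$ is the sum of the $H^2(B_x,\kappa)$ with $x\in\Omega_n$. The spaces $U_2$ and $U_3$ are the sums of the $H^1(B_x,\kappa)\otimes H^1(B_y,\kappa)$ over the pairs $\{x,y\}$ with $x\in\Omega_n$ and with $y$ of level $n$, respectively of level less than $n$. Fix a character $f$.
\begin{enumerate}[\rm (i)]
\item The equation $f=a\varepsilon_x$ determines $x$. So $f$ occurs at most $b^2$ times in $U_1$.
\item If $x,y\in\Omega_n$ are distinct, the support of $a\varepsilon_x+a'\varepsilon_y$ is the union of the classes $x$ and $y$, and so determines $\{x,y\}$. So $f$ occurs at most $b^2$ times in $U_2$.
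\item The spaces $H^1(B_y,\kappa)$ with $y$ of level less than $n$ contain at most $e_nb$ characters $a'\varepsilon_y$, counted with multiplicity. For each of them, the equation $f-a'\varepsilon_y=a\varepsilon_x$ determines $x$. So $f$ occurs at most $e_nb^2$ times in $U_3$.
\end{enumerate}
These summands therefore contribute at most $(e_n+2)b^2\dim M$, and \eqref{level} follows.

The $\Gamma$-orbit of a set $T$ of level $n$ covers $\Omega_n$, and so has at least $|\Omega_n|/2$ members. The $\Gamma$-invariants of the sum of the $D_{T'}$ over this orbit embed in each $D_{T'}^\Lambda$. By \eqref{level} and \eqref{growth},
$$
\dim H^2(P,M)^\Gamma\le\sum_{n\ge1}\frac{2c_n}{|\Omega_n|}\dim M\le\frac12\dim M.
$$
\end{proof}

The next proof uses the device, due to B.~H. and H.~Neumann \cite{NN}, of placing elements at widely spaced coordinates of a wreath product.

\begin{proposition}\label{two}
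The group $H$ is generated by two elements.
\end{proposition}

\begin{proof}
Let $a_i=2^i-1$. By \eqref{growth}, the differences $a_i-a_j$ with $0\le i,j\le|B_n|$ and $i\ne j$ are distinct and non-zero in $\Omega_n$. Let $\beta_n\in P_n$ have the elements of $B_n$, in some order, as its coordinates at $a_1,\ldots,a_{|B_n|}$, and let its other coordinates be trivial. Put $\beta=(\beta_n)\in P$.

We show by induction that $\beta s$ and $t$ generate each quotient
$$
H_n=(P_1\times\cdots\times P_n)\rtimes\Gamma
$$
of $H$. This is clear for $H_0=\Gamma$. Let $J$ be the subgroup which they generate in $H_n$, and suppose that $J$ maps onto $H_{n-1}$. We have to prove that $P_n\subseteq J$.

Let $\tilde B=B_n\rtimes\Z/p\Z$, where the generator $\tau$ of $\Z/p\Z$ acts as $\tau_n$. There is a homomorphism
$$
\psi:H_n\longrightarrow\tilde B\wr\Omega_n
$$
which kills $P_1,\ldots,P_{n-1}$, is the identity on $P_n$, sends $t$ to the shift, and sends $s$ to $\tau$ in the coordinate $0$. The element $f=\psi(\beta s)$ lies in the base group and has $f(a_0)=\tau$.

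Let $f_i\in\psi(J)$ be the shift of $f$ which brings the coordinate $a_i$ to $0$. For $i\ne j$ the supports of $f_i$ and $f_j$ have at most the point $0$ in common. So $[f_i,f_j]$ is the element $[f(a_i),f(a_j)]$ placed in the coordinate $0$. These commutators generate $B_n$, because $B_n^\ab=(\tau-1)B_n^\ab$. Hence $\psi(J)$ contains $P_n$, and therefore $\psi(J)=\tilde B\wr\Omega_n$.

Let $u=t^{p^{k_{n-1}}}$ and let $J_1$ be the normal subgroup of $J$ generated by $u$. The element $u$ lies in the kernel $\Gamma_0$ of the action of $\Gamma$ on $P_1\times\cdots\times P_{n-1}$, and $P_n\rtimes\Gamma_0$ is normal in $H_n$. Hence $J_1\subseteq P_n\rtimes\Gamma_0$, and $J_1/(J_1\cap P_n)$ is a pro-$p$-group.

On the other hand, $\psi(J_1)$ is a normal subgroup of $\tilde B\wr\Omega_n$ containing a non-trivial shift. Modulo $\psi(J_1)$, each coordinate group $\tilde B$ is identified with another one that commutes with it, and so has abelian image. Since $[\tilde B,\tilde B]=B_n$, we get $P_n\subseteq\psi(J_1)$.

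Now $\psi(J_1)/\psi(J_1\cap P_n)$ is a $p$-group, and $P_n$ has no non-trivial $p$-quotient. It follows that $P_n\subseteq\psi(J_1\cap P_n)=J_1\cap P_n$.
\end{proof}

\section{Admissible Pairs}

We first recall a form of the universal central extension. Let $E$ be a finite group, let $\varpi$ be a set of primes not dividing $|E^\ab|$, and let $Z$ be the $\varpi$-part of $H_2(E,\Z)$. Then $H^2(E,Z)=\Hom(H_2(E,\Z),Z)$, and the projection onto $Z$ defines a central extension $\hat E$ of $E$ by $Z$. We call it the \emph{$\varpi$-cover} of $E$. It lies in $\C$ if $E$ does.

The exact sequence of Ganea (cf. \cite{St}, Ch.~V)
$$
\hat E^\ab\otimes Z\to H_2(\hat E,\Z)\to H_2(E,\Z)\to Z\to\hat E^\ab\to E^\ab\to0
$$
shows that $\hat E^\ab=E^\ab$ and that $H_2(\hat E,\Z)$ has no $\varpi$-torsion. Thus $H^i(\hat E,\F_q)=0$ for $i=1,2$ and $q\in\varpi$. Since the construction is natural and $\Hom(E,Z)=0$, each automorphism of $E$ has a unique lift to $\hat E$.

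The last step of the following proof kills a cohomology class by means of commuting conjugate copies of a subgroup, an idea familiar from the work of Baumslag, Dyer and Heller \cite{BDH}. We write $E'$ for the commutator subgroup of $E$.

\begin{theorem}\label{adm}
Suppose that $\pi(\C)$ contains $p$ and a second prime $\ell$. Then every $A\in\C$ is a subgroup of a group $B$ which belongs to an admissible pair $(B,\tau)$.
\end{theorem}

\begin{proof}
\emph{Step 1. There is $L\in\C$ with $A\subseteq L''$.} Choose $p^k\ge|A|$ and embed $A$ diagonally in $|A|$ of the coordinates of $A\wr(\Z/p^k\Z)$. The image of $a$ in the abelianization is that of $a^{|A|}=1$. So every group in $\C$ lies in the commutator subgroup of a group in $\C$. We apply this twice.

\smallskip
\emph{Step 2. There are $K\in\C$ and an automorphism $\sigma$ of $K$ with $\sigma^p=1$ such that $A\subseteq K'$ and $K^\ab=(\sigma-1)K^\ab$.} Let $\langle\sigma\rangle$ be cyclic of order $p$, let $W$ be a non-trivial simple $\F_\ell[\langle\sigma\rangle]$-module and let $Y=W\rtimes\langle\sigma\rangle$. The group $Y$ is generated by the conjugates of $\sigma$. It has at least two elements of order $p$ and at least two of order $\ell$.

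We work in $L\wr Y=L^Y\rtimes Y$, and write $u_y$ for the element $u\in L$ placed in the coordinate $y$. Let $\tilde K$ be the subgroup generated by $Y$ and by the groups $[\langle u\rangle^Y,y]$, where $u\in L$ has prime power order and $y\in Y$ has prime order not dividing that of $u$.

Since the orders are coprime, $[\langle u\rangle^Y,y]=[[\langle u\rangle^Y,y],y]$. So this group lies in the normal subgroup of $\tilde K$ generated by $y$. Hence $\tilde K$ is generated by the conjugates of $\sigma$. As it maps onto $Y/W$, we have $\tilde K=K\rtimes\langle\sigma\rangle$ with $K=\tilde K'$. This gives $K^\ab=(\sigma-1)K^\ab$.

If $u,v\in L$ have prime power order, we can choose distinct $y,z\in Y$ of prime order such that $u_1u_y^{-1}$ and $v_1v_z^{-1}$ lie in $\tilde K$. Their commutator is $[u,v]_1$. The elements $[u,v]$ generate $L'$, so $K$ contains a copy of $L'$, and $K'$ contains a copy of $A$.

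\smallskip
\emph{Step 3. Condition} (A2). Let $X=W^e$ with $|X|\ge\max(|A|,4|K|)$, and let $E=K\wr X$. Define an automorphism $\tau$ of $E$ by letting it act as $\sigma$ on $X$ and by setting $(\tau f)(x)=\sigma(f(\sigma^{-1}x))$ for $f\in K^X$. Then $\tau^p=1$. Since $E^\ab=K^\ab\times X$, we have $E^\ab=(\tau-1)E^\ab$.

A non-zero finite abelian $p$-group has non-zero coinvariants under $\Z/p\Z$. Hence $K^\ab$ has order prime to $p$, that is, $H^1(K,\F_p)=0$.

Let $M$ be a simple $\F_p[E]$-module, and extend scalars to an algebraic closure. As in the proof of Proposition~\ref{h2}, we have $H^1(K^X,M)=\bigoplus_{x\in X}H^1(K_x,M_x)$, where $M_x$ is the sum of the simple $K^X$-submodules on which $K_x$, and no other factor, acts non-trivially. The group $X$ has order prime to $p$ and permutes the $M_x$ transitively. Therefore
\begin{equation}\label{h1}
h^1(E,M)=\dim H^1(K^X,M)^X\le|K|\,\frac{\dim M}{|X|}\le\frac14\dim M.
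\end{equation}

\smallskip
\emph{Step 4. Condition} (A1). The abelianization of $E\rtimes\Z/p\Z$ has order $p$. Let $\tilde E_1$ be the cover of this group for the set of primes different from $p$, and let $E_1=\tilde E_1'$ be the inverse image of $E$. The kernel of the cover has order prime to $p$, so $\tau$ lifts to an element of order $p$ of $\tilde E_1$, which we again call $\tau$. For $q\ne p$ and $i=1,2$ we have
$$
H^i(E_1,\F_q)^\tau=H^i(\tilde E_1,\F_q)=0.
$$
Moreover $E_1^\ab=(\tau-1)E_1^\ab$, so $E_1^\ab$ has order prime to $p$.

Let $B$ be the $\{p\}$-cover of $E_1$. The automorphism $\tau$ lifts uniquely to $B$, and the lift satisfies $\tau^p=1$. Since $H^i(B,\F_q)=H^i(E_1,\F_q)$ for $q\ne p$, the pair $(B,\tau)$ satisfies (A1).

By (R1), it is enough to check (A2) for simple modules $M$. For the trivial module it follows from (A1). Let $M$ be non-trivial. The central $p$-subgroup $Z_1=\ker(B\to E_1)$ acts trivially on $M$, and $H^1(Z_1,M)^B=\Hom(Z_1,M^B)=0$. Hence $H^1(B,M)=H^1(E_1,M)$. By (R3) this is either zero or $H^1(E,M)$, so \eqref{h1} gives (A2).

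\smallskip
\emph{Step 5. The group $A$ embeds in $B$.} The kernel $Z$ of $B\to E$ is the direct product of $Z_1$ and a group of order prime to $p$ which maps isomorphically onto a central subgroup of $E_1$. Both factors are normal in $B$, so $Z$ is central.

For distinct $x,y\in X$, taking commutators of lifts defines a bimultiplicative map $K_x\times K_y\to Z$, which is trivial on $K_x'\times K_y'$. Let $A_x\subseteq K_x'$ be the copy of $A$ in the coordinate $x$, and let $\hat A_x$ be its inverse image in $B$. Then the groups $\hat A_x$ commute with one another. They are conjugate under lifts of the elements of $X$, so they all define the same class $\alpha\in H^2(A,Z)$.

Let $\delta:A\to E$ be the diagonal embedding in $|A|$ of the coordinates. Since the $\hat A_x$ commute, the pull-back of the extension $B$ along $\delta$ is the Baer sum of $|A|$ extensions of class $\alpha$. Its class is $|A|\alpha=0$. Thus $\delta$ lifts to an embedding of $A$ in $B$.
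\end{proof}

\section{Proof of Theorem~\ref{main1}}

For $q\in\pi(\C)$ let $\Gamma_q$ be the free pro-$q$-group of rank $2$, and let $\Delta=\prod_q\Gamma_q$. The group $\Delta$ is generated by two elements $s,t$, whose components are the free generators of the $\Gamma_q$.

Fix $q\in\pi(\C)$ and choose a prime $p=p(q)\ne q$ in $\pi(\C)$. Let $W$ be a non-trivial simple $\F_q[\Z/p\Z]$-module and let $E$ be the free pro-$q$-group with Frattini quotient $W$. The map ${\rm Aut}(E)\to{\rm GL}(W)$ is onto and its kernel is a pro-$q$-group. Hence the action of $\Z/p\Z$ on $W$ lifts to $E$.

Let $V_{q,0}$ be the Frattini quotient of $\Gamma_q$, with trivial action of $\Gamma_p$. For $1\le j<n_q$ we define successively $\Omega_j=\Z/p^{k_j}\Z$ and $V_{q,j}=W^{\Omega_j}$, taking $k_j$ so large that
\begin{equation}\label{large}
|\Omega_j|\ge2^j\dim U_j,\qquad\text{where }U_j=\bigoplus_{0\le i<j}V_{q,i}.
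\end{equation}
Let $Q_{q,j}$ be the free pro-$q$-product of copies of $E$ indexed by $\Omega_j$. We let $\Delta$ act on it through the standard action of $\Gamma_p$. It is a free pro-$q$-group with Frattini quotient $V_{q,j}$. Put
$$
Q_q=\prod_{1\le j<n_q}Q_{q,j},\qquad Q=\prod_qQ_q,\qquad H=Q\rtimes\Delta.
$$

The group $S_q=\Gamma_q\times Q_q$ is a Sylow $q$-subgroup of $H$. It is a direct product of $n_q$ non-trivial free pro-$q$-groups. So $H$ is torsion-free and, by the K\"unneth formula, $\cd_q(H)=n_q$. We now verify the two hypotheses of Theorem~\ref{ret2}.

We first show that $H$ is generated by two elements. By Proposition~\ref{simple} and \eqref{large}, the $V_{q,j}$ with $j\ge1$ are pairwise non-isomorphic simple $\Delta$-modules, and their product $V$ is the Frattini quotient of $Q$. By (R3), applied to the normal subgroup $\Gamma_{p(q)}$, we have $H^1(\Delta,V_{q,j})=0$. So there are at most $|V_{q,j}|$ cocycles $\Delta\to V_{q,j}$. We can therefore choose a pair of elements of $V_{q,j}$ which is not the pair of values at $s,t$ of any cocycle. Choose $v,w\in Q$ which map to this pair for every $(q,j)$, and let $J$ be the subgroup generated by $vs$ and $wt$.

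The group $J$ maps onto $\Delta$, so the image of $J\cap Q$ in $V$ is a closed submodule. If it were proper, it would lie in the kernel of a projection $V\to V_{q,j}$. The image of $J$ in $V_{q,j}\rtimes\Delta$ would then be the graph of a cocycle, contrary to the choice of $v$ and $w$. Hence $J\cap Q$ maps onto $V$, and $J=H$.

Next let $M$ be a simple $H$-module of characteristic $q$. By (R3) we may assume that $\prod_{q'\ne q}Q_{q'}$ acts trivially, and pass to the quotient by this subgroup. In the quotient, $S_q$ is normal and has the complement $\prod_{q'\ne q}\Gamma_{q'}$. By (R2) it acts trivially on $M$. Hence $H^2(H,M)$ embeds in
$$
\bigl(H^2(S_q,\F_q)\otimes M\bigr)^{\Gamma_p}=\bigoplus_{1\le j<n_q}\Hom_{\Gamma_p}(V_{q,j},U_j^*\otimes M),
$$
where $p=p(q)$ and we have again used the K\"unneth formula. By Proposition~\ref{simple} and \eqref{large},
$$
h^2(H,M)\le\sum_{j\ge1}2^{-j}\dim M=\dim M.
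$$

Theorem~\ref{ret2} now provides a torsion-free group $G\supseteq H$ with two generators and one relation such that
$$
n_q=\cd_q(H)\le\cd_q(G)\le\max(1,n_q)=n_q.
$$
This completes the proof. Note that $G$ is prosolvable, whatever the class $\C$. \qed

\section{Proof of Theorem~\ref{main2} and Examples}

Let $A_1,A_2,\ldots$ be a sequence in which every isomorphism class of groups in $\C$ occurs infinitely often. A countably based pro-$\C$-group embeds in the product of countably many of its finite quotients, and hence in $\prod_nA_n$.

Fix $p\in\pi(\C)$. By Theorem~\ref{adm} there are admissible pairs $(B_n,\tau_n)$ with $A_n\subseteq B_n$. Let $H$ be the group \eqref{H}, with the $k_n$ chosen as in \eqref{growth}. It is a pro-$\C$-group which contains $\prod_nA_n$. By Propositions~\ref{h2} and~\ref{two}, it satisfies the condition of Theorem~\ref{ret} with $d=2$ and $m=1$. It is therefore a retract, and in particular a subgroup, of a pro-$\C$-group with two generators and one relation. \qed

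\medskip
In the following examples $\C$ is the class of all finite groups.

\medskip
\noindent{\bf Example 1.} The failure of Lyndon's theorem can already be seen in a small group. Let $\omega\in\Z_7$ be a primitive sixth root of unity and let
$$
H=\Z_7^2\rtimes\hat\Z,
$$
where the generator of $\hat\Z$ acts by ${\rm diag}(\omega,\omega^2)$. This generator and the vector $(1,1)$ generate $H$. For $q\ne7$ the Sylow $q$-subgroup is $\Z_q$, so $H^2$ vanishes in characteristic $q$.

The Sylow $7$-subgroup is normal and isomorphic to $\Z_7^3$. A complement acts on it through the characters $1,\omega,\omega^2$, and on its exterior square through $\omega,\omega^2,\omega^3$. The last three characters are distinct modulo $7$, so $h^2(H,M)\le1$ for every simple module $M$. By Theorem~\ref{ret2}, there is a torsion-free profinite group $G$ with two generators and one relation which contains $\Z_7^3$ and has $\cd_7(G)=3$. On the other hand, Theorem~\ref{ret} shows that a finitely generated profinite group having $\Z_7^3$ itself as a retract needs at least three relations.

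\medskip
\noindent{\bf Example 2.} Let $H$ be the alternating group of degree $5$. Its Sylow subgroups of odd order are cyclic, so $h^2(H,M)\le\dim M$ in odd characteristic. In characteristic $2$, restriction to the alternating group $(\Z/2\Z)^2\rtimes\Z/3\Z$ of degree $4$ is injective. The space $H^2((\Z/2\Z)^2,\F_4)$ contains each of the three characters of $\Z/3\Z$ exactly once, so the same inequality holds by (R1). Hence $H$ is a retract of a profinite group with two generators and one relation, whereas the finite subgroups of a discrete one-relator group are all cyclic.

\end{document}
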